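# An Output-Sensitive Simulation Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Kripke structure with $n$ states, size $m$ (states plus transitions) and $p$ simulation equivalence classes. Ranzato and Tapparo showed in 2007 that its simulation preorder can be computed in $O(pm)$ time. We lower this bound to $O(m\log p+pq)$, where $q\le m$ is the size of the simulation quotient without its transitions to little brothers. Under the NFA Acceptance hypothesis, the new bound is optimal up to subpolynomial factors for every density of the quotient. A Las Vegas variant takes expected time $O(m\log p)+p^3/2^{\Omega(\sqrt{\log p})}$, which beats the cubic bound even on dense structures that do not shrink at all. Two further variants save space. One improves the time of Cécé's algorithm within its space bound. The other uses the optimal $O(p^2+n\log p)$ bits and runs in $O(pm\log p)$ time.

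## 1 Introduction

A state simulates another if it has the same label and can answer every move of the other state by a move that preserves this relationship. Model checkers merge states that simulate each other, because doing so preserves the universal fragment of CTL\*. The resulting quotient can be much smaller than the bisimulation quotient, but it is more expensive to find. We show that the extra expense can be confined to the quotient itself.

Throughout, $n$ is the number of states, $m$ is the number of states plus transitions, and $p$ is the number of simulation classes. A transition of the quotient leads to a *little brother* if its source also has a strictly larger successor in the simulation order [5]. We write $q$ for $p$ plus the number of remaining transitions of the quotient.

**State of the Art.** Henzinger, Henzinger and Kopke [14] and Bloom and Paige [3] compute the simulation preorder in $O(nm)$ time. Ranzato and Tapparo [22] obtained $O(pm)$ time with $O(pn\log n)$ bits. After an intermediate result of Ranzato [21], Cécé [7] reached $O(pm)$ time with $O(p^2\log p+n\log n)$ bits. Markovski [16, 17] has also pursued a separation between the work on states and the work on classes, for labelled transition systems. His approach remains cubic in the worst case (cf. [6]), and the later accounts [7, 13] record $O(pm)$ as the best time bound.

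The output occupies $O(p^2+n\log p)$ bits, which is therefore regarded as the optimal space bound. Bustan and Grumberg [5] attain it, with a time bound that includes the term $p^4m$. It was also claimed for the $O(p^2m)$ algorithm of [10, 12], but that algorithm needs more space (see [7]). Optimal space together with $O(pm)$ time is known for acyclic structures [11].

Cairo and Rizzi [6] solve the acyclic case in $n^{\omega+o(1)}$ time, where $\omega$ is the matrix multiplication exponent. They point out that no $o(n^3)$ algorithm was known in general. Groote and Martens [13] derive a quadratic lower bound from the Strong Exponential Time Hypothesis, a refutation of which has since been announced [19].

**Main Contributions.** We prove the following bounds, shown without the $O(\cdot)$.

| Algorithm | Time | Space in bits |
|---|---|---|
| Ranzato–Tapparo [22] | $pm$ | $pn\log n$ |
| Cécé [7] | $pm$ | $p^2\log p+n\log n$ |
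| **Theorem 4.3** | $m\log p+pq$ | $\min\{pn,\,m+p^2\}\log n$ |
| **Theorem 5.5** (Las Vegas) | $m\log p+p^3/2^{\Omega(\sqrt{\log p})}$ | polynomial |
| **Theorem 6.1** | $m\min\{p,\sqrt n\}+pq$ | $p^2\log p+n\log n$ |
| **Theorem 6.2** | $pm\log p$ | $p^2+n\log p$ |

Since $q\le m$, Theorem 4.3 is never worse than [22] in either resource, and Theorem 6.1 is never worse than [7]. The gain does not require any states to merge. For example, take equally labelled states $1,\dots,n$ with $j\to i$ whenever $i<j$. Then $p=n$ and $q=2n-1$, so the bound drops from $n^3$ to $n^2\log n$.

To our knowledge, Theorem 5.5 is the first bound for general structures that saves more than a polylogarithmic factor on $n^3$. Theorem 7.1 shows that a polynomial improvement of the term $pq$, at any density, would refute the NFA Acceptance hypothesis [4].

Several ingredients are borrowed:

- Refinement along maximal transitions goes back to [5, 10, 7].
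- The counters come from [14], and the use of representatives from [7].
- Processing the lighter half of a block is Hopcroft's idea, in the form used by Paige and Tarjan [20].
- Section 5 adapts the online matrix-vector algorithm of Larsen and Williams [15] and uses the polynomial method of [1, 8].

The main new step is to maintain the order through a set of abstract transitions, of which only $O(q)$ are ever created. The second is a data structure for intersections of shrinking sets.

## 2 Background

### 2.1 Preliminaries

**Kripke Structures.** Fix a finite, possibly non-total, Kripke structure $(\Sigma,\to,\ell)$. Let $\mathrm{pre}$ and $\mathrm{post}$ be its predecessor and successor maps, and let $P_\ell$ be the partition of $\Sigma$ by labels. The *weight* of $X\subseteq\Sigma$ is
$$w(X)=\sum_{s\in X}\bigl(1+|\mathrm{pre}(s)|+|\mathrm{post}(s)|\bigr),$$
so that $w(\Sigma)\le 2m$.

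**Notations.** For a subset $S$ of a poset, $\max S$ is its set of maximal elements and ${\downarrow}S$ is its downward closure. In complexity bounds, $\log x$ means $\max\{1,\log_2x\}$, and $\tilde O$ hides polylogarithmic factors.

**Machine Model.** We use a RAM with $\Theta(\log n)$-bit words. The input is read-only and does not count towards space. It gives each state a label in $\{1,\dots,|P_\ell|\}$ and sorted arrays of its successors and predecessors. Matrices indexed by blocks grow by doubling. Distinguishing whether $p\ge n^{1/4}$ shows that
$$p^2\log n=O(p^2\log p+n). \tag{1}$$

### 2.2 Simulation Preorder and Equivalence

Let $R_0$ relate the states that have equal labels. Let $R_{i+1}$ consist of the pairs $(s,t)\in R_i$ such that for every $s\to s'$ there is some $t\to t'$ with $(s',t')\in R_i$. These relations form a decreasing chain of preorders, which becomes stationary at the simulation preorder $R_{\rm sim}$.

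Let $P_i$ be the partition into equivalence classes of $R_i$, and let $\le_i$ be the partial order that $R_i$ induces on $P_i$. The limit partition is $P_{\rm sim}$, and $p=|P_{\rm sim}|$. Put
$$M_i(s)=\max\{D\in P_i\mid s\in\mathrm{pre}(D)\}.$$
Then
$$(s,t)\in R_{i+1}\iff (s,t)\in R_i\ \text{ and }\ M_i(s)\subseteq{\downarrow}M_i(t). \tag{2}$$

An antichain is determined by its downward closure. Hence two states share a block of $P_{i+1}$ exactly when they share a block of $P_i$ and have the same $M_i$. In particular, the limit $M(s)$ of $M_i(s)$ depends only on the simulation class of $s$, and
$$q=p+\sum_{B\in P_{\rm sim}}|M(B)|\le\min\{m,2p^2\}.$$

**Lemma 2.1.** *Let $S\subseteq\Sigma$, let $H_i=\{D\in P_i\mid S\cap\mathrm{pre}(D)\ne\varnothing\}$, and let $D\in\max H_i$. Every maximal element of the nonempty set $\{D'\in H_{i+1}\mid D'\subseteq D\}$ is maximal in $H_{i+1}$.*

*Consequently $|M_i(s)|\le|M_{i+1}(s)|\le|M(s)|\le|\mathrm{post}(s)|$. Moreover, at most $|M_{i+1}(s)|-|M_i(s)|$ members of $M_{i+1}(s)$ are contained in no member of $M_i(s)$.*

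*Proof.* Let $D'$ be such an element, and suppose $D'\le_{i+1}E'\in H_{i+1}$. The block of $P_i$ containing $E'$ belongs to $H_i$ and lies above $D$, so it equals $D$. Hence $E'=D'$. Taking $S=\{s\}$ shows that every member of $M_i(s)$ contains a member of $M_{i+1}(s)$, which gives the remaining claims. ∎

## 3 A New Simulation Algorithm

### 3.1 The Basic Algorithm

We maintain a partition $Q$ of *targets*, with a partial order $\le$, and a finer partition $P$ of *sources*. For $B\in P$, let $\mathrm{parent}(B)$ be the block of $Q$ that contains $B$, and let
$$\mathrm{Hit}(B)=\{D\in Q\mid B\cap\mathrm{pre}(D)\neq\varnothing\}.$$

The *status* of a pair $(B,D)\in P\times Q$ is *empty* if $D\notin\mathrm{Hit}(B)$, *full* if $B\subseteq\mathrm{pre}(D)$, and *mixed* otherwise. A *splitter* is a mixed pair $(B,D)$ with $D\in\max\mathrm{Hit}(B)$.

```
P := P_ℓ;  Q := P_ℓ;  ≤ := equality on Q
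repeat
  (S) while there is a splitter (B,D):
          replace B in P by B ∩ pre(D) and B \ pre(D)
  (O) Lifted  := {(B,C) ∈ P×P | parent(B) ≤ parent(C)}
      Removed := {(B,C) ∈ Lifted | Hit(B) ⊈ ↓Hit(C)}
  (T) Q := P;  ≤ := Lifted \ Removed
until Removed = ∅
```

*Figure 1: The basic algorithm. Rounds are numbered from 0.*

**Lemma 3.1.** *Round $i$ starts with $P=Q=P_i$ and ${\le}={\le_i}$. At the end of its step (S), $P=P_{i+1}$ and $\max\mathrm{Hit}(B)=M_i(s)$ for all $s\in B\in P$. The algorithm therefore returns $P_{\rm sim}$ with its simulation order. It makes fewer than $p$ splits and removes at most $p^2$ pairs, in at most $p^2+1$ rounds.*

*Proof.* We use induction on $i$. If $(B,D)$ is a splitter and $s\in B$, then $D\in M_i(s)$ exactly when $s\in\mathrm{pre}(D)$. So a split never separates two states with the same $M_i$.

When no splitter remains, $(B,D)$ is full for every $D\in\max\mathrm{Hit}(B)$. Thus $M_i(s)=\max\mathrm{Hit}(B)$ for all $s\in B$, and $P=P_{i+1}$. By (2), step (T) installs $\le_{i+1}$.

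The rectangles $B\times C$ removed in round $i$ partition $R_i\setminus R_{i+1}$. Each is a union of products of simulation classes, which gives the bound $p^2$. ∎

Every block that ever occurs is a union of simulation classes. So any family of pairwise disjoint blocks, even from different rounds, has at most $p$ members. We use this fact repeatedly.

### 3.2 Refining the Algorithm

Blocks carry integer names. In a split, the half of smaller weight is called *light*, with ties broken by a fixed rule. The light half receives a fresh name, and the other half keeps the old name. In step (T), the blocks of $Q$ take the names they have in $P$.

A *piece* is a block of the new $Q$ that is properly contained in its parent. It is *fresh* if its name is new to $Q$. At most $2p$ pieces arise in the whole run.

**Lemma 3.2.** *The light halves have total weight $O(m\log p)$, and so do the fresh pieces.*

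*Proof.* Consider the potential $\sum_{B\in P}w(B)\log_2\bigl(w(\Sigma)/w(B)\bigr)$. It is nonnegative and, by concavity, at most $w(\Sigma)\log_2p$. Splitting $B$ into $B_1$ and $B_2$ raises it by $\sum_jw(B_j)\log_2\bigl(w(B)/w(B_j)\bigr)$, which is at least the weight of the light half. Each fresh piece is contained in the light half that first received its name. ∎

We divide the work between two layers.

- The **state layer** carries out the splits and the assignment $Q:=P$, and maintains the status matrix. Statuses change only in the rows of the two halves of a split and in the columns of pieces.
- The **order layer** chooses the splitters, computes $\mathit{Removed}$, and maintains the matrix of $\le$. In step (T), each fresh piece first copies the row and column of its parent, which yields $\mathit{Lifted}$. The pairs of $\mathit{Removed}$ are then deleted. These updates cost $O(p^2)$ in total.

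### 3.3 The Final Algorithm

The order layer in Figure 2 keeps a set of pairs $(B,D)\in P\times Q$, called *links*, in doubly linked lists by source and by target. It also keeps counters $\mathrm{cnt}(B,X)$ and two duplicate-free worklists, $\mathit{Todo}$ and $\mathit{Zero}$. Initially every block of $P$ is reset and $\mathit{Zero}$ is empty.

```
Reset(B):
     delete all links with source B
     for all X ∈ Q: cnt(B,X) := 0; add (B,X) to Todo
Test((B,D),C):
     if parent(B) ≤ parent(C) and cnt(C,D) = 0: add (B,C) to Removed

(S)
 1   while Todo ≠ ∅: take some (B,X) out of Todo
 2     if X ∈ Hit(B) and cnt(B,X) = 0:
 3       choose D ∈ max Hit(B) with X ≤ D
 4       if (B,D) is full: create the link (B,D); cnt(B,Y)++ for all Y ≤ D
 5       else: split B by pre(D); Reset both halves
(O)  Removed := ∅
 6   for each present link e created in this round, and each C ∈ P: Test(e,C)
 7   for each C reset since the previous step (O), and each link e: Test(e,C)
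 8   for each (C,D) ∈ Zero with C not treated in line 7 and cnt(C,D) = 0,
         and each link e with target D: Test(e,C)
     Zero := ∅
(T)
 9   update Q and ≤; each fresh piece copies its parent's column of cnt
10   for each link (B,D) whose target has been divided into pieces:
         redirect it to a maximal one among the pieces of D in Hit(B)
11   for each (X,E) ∈ Removed and each link (B,E):
         cnt(B,X)--; if cnt(B,X) = 0: add (B,X) to Todo and to Zero
12   Reset each B that has a redirected link which is not full
```

*Figure 2: The order layer of the final algorithm.*

**Lemma 3.3.** *Figure 2 implements Figure 1.*

*Proof.* We claim that the following invariants hold whenever the condition in line 1 is tested.

- **(I1)** Every link $(B,D)$ is full and has $D\in\max\mathrm{Hit}(B)$.
- **(I2)** $\mathrm{cnt}(B,X)$ is the number of links $(B,D)$ with $X\le D$.
- **(I3)** If $X\in\mathrm{Hit}(B)$ and $\mathrm{cnt}(B,X)=0$, then $(B,X)\in\mathit{Todo}$.

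They hold initially, and lines 1–5 preserve them. The link created in line 4 is not already present, since $\mathrm{cnt}(B,X)=0$. The pair used in line 5 is a splitter. When $\mathit{Todo}$ is empty, every member of $\mathrm{Hit}(B)$ lies below the target of a link from $B$. These targets then form exactly $\max\mathrm{Hit}(B)$, and no splitter remains.

Consider step (T). By Lemma 2.1, every link has a maximal target after line 10, so line 12 restores (I1). After line 10 the counters are correct for $\mathit{Lifted}$, and line 11 corrects them for the new order. This gives (I2). If $X\in\mathrm{Hit}(B)$, then the counter of $B$ for the parent of $X$ was positive before step (T). So $\mathrm{cnt}(B,X)$ can become zero only in line 11 or 12, which gives (I3).

It remains to check step (O). A pair $(B,C)\in\mathit{Lifted}$ must be removed exactly when some link $e=(B,D)$ has $\mathrm{cnt}(C,D)=0$. Suppose that neither line 6 nor line 7 tests $e$ against $C$. Then this is not round 0, and neither $B$ nor $C$ was split in this round. Hence $(B,C)$ survived the previous round, in which the counter of $C$ for the target of $e$ was therefore positive. Since $C$ has not been reset, $\mathrm{cnt}(C,D)$ reached zero in line 11. So line 8 performs the test. ∎

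## 4 Complexity

### 4.1 Data Structures

The state layer stores the blocks of $P$ as doubly linked lists, with their sizes and weights. Each state knows its block in $P$ and in $Q$.

For $D\in Q$ and $s\in\mathrm{pre}(D)$ there is a *record* $\langle s,D\rangle$ holding the number $|\mathrm{post}(s)\cap D|$. If this number falls to zero during a step (T), the record is kept until the next step (T). Each state $s$ lists its records, of which there are at most $2|\mathrm{post}(s)|$. Each transition $s\to t$, as seen from the predecessor array of $t$, has a pointer to the record of $s$ for the block of $t$.

For each $(B,D)\in P\times Q$, the records $\langle s,D\rangle$ with $s\in B$ form two doubly linked lists. The list $L^+(B,D)$ holds the positive records and $L^0(B,D)$ holds the zero records. Each list stores its length and the total weight of its states. The status of $(B,D)$ can be read from $|L^+(B,D)|$ and $|B|$.

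### 4.2 Space and Time Complexity

**Lemma 4.1.** *However the splitters are chosen, the state layer takes $O(m\log p+p^2)$ time and $O(\min\{pn,m+p^2\})$ words.*

*Proof.* Initialization and the allocation of matrix rows and columns cost $O(m+p^2)$.

**(A) Step (T).** First discard the zero records, charging this to their creation. Then treat the fresh pieces $E$ one at a time. For each transition $s\to t$ with $t\in E$, decrement the record it points to, increment $\langle s,E\rangle$, and redirect the pointer. The record $\langle s,E\rangle$ is either the last one created for $s$ or must be created now. This costs $O(w(E))$, and Lemma 3.2 bounds the sum.

Afterwards the following holds for every block $D\in Q$ that kept the name of its parent $D^-$, including the case $D=D^-$:
$$s\text{ has a record for }D\iff s\in\mathrm{pre}(D^-). \tag{3}$$

**(B) Splitting by $(B,D)$.** If $|L^+(B,D)|+|L^0(B,D)|=|B|$, the two lists give the two halves. Otherwise call the split *slow*. In a slow split, the light half is either given by $L^+(B,D)$ or found by marking that list and scanning $B$. This takes time proportional to $|B\cap\mathrm{pre}(D)|$ plus the size of the light half.

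In both cases we then move the light half and its records to a new block, in time proportional to its weight. By Lemma 3.2, it remains to bound the sum of $|B\cap\mathrm{pre}(D)|$ over slow splits.

**(C) Slow splits.** For a slow split in round $i$, charge one unit to $(s,D)$ for each $s\in B\cap\mathrm{pre}(D)$. Note that $D\in M_i(s)$. A pair is charged at most once per round, because afterwards the block of $s$ lies inside $\mathrm{pre}(D)$. Thus a single round, in particular round 0, incurs at most $m$ charges.

Let $i\ge1$. If $D$ is a fresh piece from round $i-1$, it receives at most $w(D)$ charges in round $i$. These sum to $O(m\log p)$.

Otherwise (3) applies, and slowness means that $B\not\subseteq\mathrm{pre}(D^-)$. Since $M_{i-1}$ is constant on $B$, it follows that $D^-\notin M_{i-1}(s)$ for every $s\in B$. By Lemma 2.1, a state $s$ receives at most $|M_i(s)|-|M_{i-1}(s)|$ such charges in round $i$. The sum over all rounds telescopes to at most $|\mathrm{post}(s)|$.

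**(D) Space.** There are at most $\min\{2m,pn\}$ records. As long as $n|Q|\le m$, we omit the transition pointers and find records through a table indexed by $\Sigma\times Q$. When this inequality first fails, we switch to pointers in $O(m)$ time. ∎

**Lemma 4.2.** *The order layer of Figure 2 takes $O(pq)$ time and $O(p^2)$ words.*

*Proof.* We first count the links and then charge each of them $O(p)$.

**(A) At most $3q$ links are ever created.** Let $\mu(B)=\min_{s\in B}|M(s)|$. By (I1), the targets of the links from $B$ in round $i$ belong to $M_i(s)$ for every $s\in B$. Redirection does not change their number. So by Lemma 2.1, $B$ never has more than $\mu(B)$ links, and at most $q$ links exist at any time.

Links from $B$ are deleted only when $B$ is split or is reset in line 12. In the latter case $B$ has a splitter, so it is split in the next step (S). We can therefore attribute all deletions to splits, with at most $2\mu(B)$ deletions for the split of $B$.

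Associate with this split the simulation class $F\subseteq B$ that finally bears the name created by the split. Distinct splits have distinct classes, and $\mu(B)\le|M(F)|$. Hence at most $2q$ links are deleted, and at most $3q$ are created. The same attribution shows that there are $O(p)$ resets.

**(B) Lines 3–7, 9, 10 and 12.** Line 3 takes $O(p)$ time: start from $X$, scan $\mathrm{Hit}(B)$ once, and replace the candidate whenever a larger block is met. Each execution leads to a new link or to a split.

Lines 4 and 6 cost $O(p)$ per link. A reset costs $O(p)$, plus $O(q)$ in line 7. Line 9 costs $O(p^2)$ in total. A block with $k$ pieces is the target of at most $p$ links and so costs $O(pk)$ in lines 10 and 12, apart from resets. All of this is $O(pq)$.

**(C) Line 11.** Fix a link, and let $D_i$ be its target at the end of step (S) in round $i$. Then $D_{i+1}\subseteq D_i$, and the sets $R_i^{-1}(D_i)$ decrease with $i$. If the link causes a decrement for $X$ in round $i$, then
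$$X\subseteq R_i^{-1}(D_i)\setminus R_{i+1}^{-1}(D_{i+1}).$$
The blocks $X$ that occur for this link are thus pairwise disjoint, and there are at most $p$ of them.

**(D) Line 8.** For the same link, the sets $\mathrm{pre}(R_i(D_i))$ also decrease. At the end of step (S) in round $i$, a block $C$ lies inside this set if $\mathrm{cnt}(C,D_i)>0$, and is disjoint from it otherwise.

In the round of its creation, the link is tested at most $p$ times in line 8. In a later round $i$, it is tested there only against blocks
$$C\subseteq\mathrm{pre}(R_{i-1}(D_{i-1}))\setminus\mathrm{pre}(R_i(D_i)).$$
These blocks are pairwise disjoint, which gives at most $p$ further tests.

Every worklist entry is paid for by the reset or decrement that inserted it. There are $O(p^2)$ rounds and removed pairs, and $p\le q$. Finally, every structure has $O(p^2)$ entries. ∎

Lemmas 3.1, 3.3, 4.1 and 4.2 give the main result.

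**Theorem 4.3.** *The simulation preorder can be computed deterministically in $O(m\log p+pq)$ time and $O(\min\{pn,\,m+p^2\}\log n)$ bits.*

## 5 Dense Quotients

When $q=\Theta(p^2)$, the term $pq$ is cubic. We now give a different order layer, based on queries about the intersection of two sets.

### 5.1 Intersections of Shrinking Sets

Let $\sigma=\lfloor2^{c\sqrt{\log N}}\rfloor$, where $c>0$ is a sufficiently small constant. We assume that $N$ is large, since bounded $N$ can be treated by brute force. We use two published results.

- **Small-bias families [18].** For $z\ge1$ and $\varepsilon>0$, one can construct in time $\mathrm{poly}(z/\varepsilon)$ a family $\mathcal U$ of subsets of $\{1,\dots,z\}$ with the following property. Every nonzero vector in $\{0,1\}^z$ has an odd coordinate sum on a fraction of the members of $\mathcal U$ that is within $\varepsilon$ of $1/2$.
- **Rectangular products [9]** (see also [23]). A $k\times k^{0.1}$ matrix and a $k^{0.1}\times k$ matrix over a prime field of size $k^{\Theta(1)}$ can be multiplied in $\tilde O(k^2)$ time.

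The next lemma is the argument of Chan and Williams [8], in the form we need.

**Lemma 5.1.** *Let $x_1,\dots,x_a$ be vectors in $\{0,1\}^{\sigma^6}$, with $a\le N$. Suppose we are also given at most $\lceil N/\sigma\rceil$ groups, each of at most $\sigma$ such vectors. In deterministic time $\tilde O(aN/\sigma+N^{3/2})$ we can count, for every $j$ and every group $G$, the vectors of $G$ that are orthogonal to $x_j$ over the integers.*

*Proof.* Take $\mathcal U$ with $z=\sigma^6$ and $\varepsilon=1/(8\sigma)$. Choose $\kappa=O(\log\sigma)$ with $2^\kappa>\sigma|\mathcal U|$. The polynomial of Beigel and Tarui [2],
$$\Phi(u)=1-(1-u)^\kappa\sum_{h<\kappa}\binom{\kappa+h-1}{h}u^h,$$
has degree less than $2\kappa$. Modulo $2^\kappa$, it equals $0$ for even $u$ and $1$ for odd $u$.

Suppose that $g$ vectors of $G$ are not orthogonal to $x_j$. The residue modulo $2^\kappa$ of
$$\sum_{y\in G}\sum_{U\in\mathcal U}\Phi\Bigl(\sum_{k\in U}x_j[k]\,y[k]\Bigr)$$
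is then within $|\mathcal U|/8$ of $g|\mathcal U|/2$, so it determines $g$.

Multilinear expansion rewrites this sum as $\sum_{|I|<2\kappa}\alpha_I\,x_j^I\sum_{y\in G}y^I$, where $x^I=\prod_{k\in I}x[k]$. There are at most $(z+1)^{2\kappa}\le N^{0.05}$ sets $I$ if $c$ is small enough. Thus all the residues are obtained from one product of an $a\times N^{0.05}$ matrix and an $N^{0.05}\times\lceil N/\sigma\rceil$ matrix. These matrices can be built in $O(N^{3/2})$ time, with entries reduced modulo $2^\kappa$.

The entries of the integer product are less than $N$, so we may work modulo a prime between $N$ and $2N$. Cut the product into products of shape $\sqrt N\times N^{0.05}\times\sqrt N$. Each takes $\tilde O(N)$ time. ∎

The following structure adapts the idea of [15], which is to remember earlier queries that had few answers.

**Lemma 5.2.** *Consider at most $N$ subsets of $\{1,\dots,N\}$, created online and then subject to deletions of elements. Any $K$ interleaved queries asking whether two sets intersect can be answered without error, in total expected time $\tilde O((N^3+KN)/\sigma)$.*

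*Proof.* Store the sets $A_j$ as bit vectors, and put $\tau=\lceil N/\sigma^3\rceil$. A pair of sets is *open* until we *list* it, which means storing its current intersection as a list. That list contains all later intersections of the pair.

We also keep a collection of *snapshots*, which are frozen copies of sets. Each index $j$ subscribes to some snapshots, initially none, and $Z_j$ denotes their union. We maintain a list $\Lambda_j\supseteq A_j\cap Z_j$.

A set $A_i$ is *processed* when it is created and after every $\tau$ deletions from it. This happens $O(N\sigma^3)$ times in total. Processing has four steps.

1. For each open pair $\{i,j\}$, estimate $|A_i\cap A_j|$ from $O(\sigma^3\log N)$ random elements. Let $J$ be the set of indices $j$ whose estimate is at most $4\tau$.
2. Divide $A_i$ into groups of at most $\sigma$ elements, and compute $|G\setminus Z_j|$ for every group $G$ and every $j\in J$. Lemma 5.1 does this: an element is outside $Z_j$ exactly when its vector of snapshot memberships is orthogonal to the subscription vector of $j$. Call $j\in J$ *far* if $|A_i\setminus Z_j|>N/\sigma^2$.
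3. List the pair $\{i,j\}$ for every $j\in J$. If $j$ is far, scan the whole universe. Otherwise scan only $\Lambda_j$ and the groups not contained in $Z_j$, in time $O(|\Lambda_j|+N/\sigma)$.
4. If at least $N/\sigma^4$ indices are far, store $A_i$ as a snapshot. Every far $j$ subscribes to it and appends $A_i\cap A_j$ to $\Lambda_j$.

A query on a listed pair scans its list. A query on an open pair samples up to $N$ elements, stopping at the first common one, and scans the universe if none is found. All answers are correct.

Each subscription adds more than $N/\sigma^2$ elements to $Z_j$. Hence each index subscribes at most $\sigma^2$ times, and there are at most $\sigma^6$ snapshots, as Lemma 5.1 requires.

By Chernoff's bound, with probability at least $1-N^{-5}$ every estimate in step 1 has error at most $\tau$. The opposite event contributes negligibly to the expected time, since any run takes $O(N^4+KN)$ time. So assume that all estimates are this accurate.

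Listed intersections then have at most $5\tau$ elements, and $|\Lambda_j|=O(N/\sigma)$. An open pair had at least $3\tau$ common elements when either of its sets was last processed, so it still has at least $\tau$. A query therefore takes expected time $O(\tau+\sigma^3)=O(N/\sigma)$.

Step 1 costs $\tilde O(N^2\sigma^6)$ in total. Each pair is listed only once, so step 2 and the non-far part of step 3 cost $\tilde O(N^3/\sigma+N^{5/2}\sigma^3)$. At most $N\sigma^2$ scans for far indices lead to a subscription. The other such scans number $O(N\sigma^3\cdot N/\sigma^4)$. Each scan costs $O(N)$, which completes the bound. ∎

**Lemma 5.3.** *Suppose that, in addition, the universe is linearly ordered and grows online, each new element arriving with its position and its memberships in the existing sets. A query now asks for the least common element of two sets, if there is one. If at most $N$ sets and elements arise, the total expected time is $(N^3+KN)/2^{\Omega(\sqrt{\log N})}$. The value $N$ need not be known in advance.*

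*Proof.* First assume that $N$ is known, and let $\lambda=\lceil\sigma^{1/3}\rceil$. Rebuild the structure after every $\lceil N/\lambda\rceil$ new elements. At a rebuild, cut the universe into $\lambda$ intervals of nearly equal size. For each interval, start an instance of Lemma 5.2 on the restrictions of the sets to that interval.

A query asks all $\lambda$ instances. It then scans the first interval with a positive answer, as well as the elements added since the last rebuild. The total expected time is
$$\tilde O\bigl(\lambda^2N^3/\sigma+K\lambda N/\sigma+KN/\lambda\bigr)=\tilde O\bigl((N^3+KN)/\sigma^{1/3}\bigr).$$
If $N$ is unknown, double a guess for it and rebuild whenever the guess is exceeded. ∎

### 5.2 A Second Order Layer

For an entry $(B,X)\in P\times Q$, let $\mathrm{Above}(B,X)$ be true if some $E\in\mathrm{Hit}(B)$ satisfies $X<E$. The splitters are the mixed entries for which Above is false. Also, $X\notin{\downarrow}\mathrm{Hit}(B)$ exactly when $(B,X)$ is empty and Above is false.

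An entry $(B,X)$ is *renewed* at the start of the algorithm, when $B$ is produced by a split, and when $X$ is produced as a piece. There are $O(p^2)$ renewals. Between renewals the status of an entry is fixed, and the following holds.

> **(∗)** If $E\in\mathrm{Hit}(B)$ and $X<E$ after a step (T), then the parent of $E$ had both properties before that step.

Indeed, $X$ is not a piece, so the parent of $E$ differs from $X$. By (∗), Above changes at most once between renewals, from true to false. Call a renewal or such a change an *event*. There are $O(p^2)$ events.

Assume for the moment that Above is available. We keep the splitters in a priority queue, updated at events. Step (S) always takes the splitter with the lexicographically least pair of names.

For step (O), we keep a matrix $\sqsubseteq$ on $P$, initially equality, and bits $\mathrm{Done}(C,D)$, initially false. Sub-blocks inherit the rows and columns of both matrices, so $\sqsubseteq$ equals $\mathit{Lifted}$ when step (O) begins. That step inspects each entry $(C,D)$ that has had an event since the previous step (O). If $D\notin{\downarrow}\mathrm{Hit}(C)$ and $\mathrm{Done}(C,D)$ is false, the entry is *handled*: we delete from $\sqsubseteq$ all pairs $(B,C)$ with $D\in\mathrm{Hit}(B)$, and set $\mathrm{Done}(C,D)$ to true.

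**Lemma 5.4.** *The pairs deleted in step (O) are exactly those of $\mathit{Removed}$. Over the whole run, the handled rectangles $C\times D$ are pairwise disjoint.*

*Proof.* Every deleted pair belongs to $\mathit{Removed}$ by definition.

By induction on rounds, every entry with $D\notin{\downarrow}\mathrm{Hit}(C)$ is Done at the end of step (O), since this condition cannot change without an event. If $(C,D)$ is Done, then no $B\sqsubseteq C$ has $D\in\mathrm{Hit}(B)$. This holds after handling and is preserved on passing to sub-blocks. Hence all of $\mathit{Removed}$ is deleted.

Finally, a later rectangle that meets a handled rectangle is contained in it, and so inherits Done. ∎

**Theorem 5.5.** *A Las Vegas algorithm computes the simulation preorder in expected time*
$$O(m\log p)+p^3/2^{\Omega(\sqrt{\log p})}.$$

*Proof.* Use the state layer of Lemma 4.1 and two instances of Lemma 5.3.

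- The first has the names of $Q$ as its universe. It stores the sets $\mathrm{Hit}(B)$ and $\mathrm{Up}(X)=\{E\mid X<E\}$.
- The second has the names of $P$ as its universe. It stores the sets $\{B\mid D\in\mathrm{Hit}(B)\}$ and $\{B\mid B\sqsubseteq C\}$.

Once two names exist, the corresponding membership can only change from true to false. So the updates are of the permitted kinds, with $N=O(p)$.

Handling an entry takes one query to the second instance for each deleted pair, plus one more. By Lemmas 3.1 and 5.4, this is $O(p^2)$ queries in total.

To maintain Above, give each name a *generation*. The initial names have generation 0. A fresh name has generation one more than the name of the block that was split. A block of generation $g$ has weight at most $2m/2^g$, so there are $O(\log m)$ generations. Moreover, a fresh piece has a larger generation than its parent. Order the universe of the first instance by generation. Break ties by a uniformly random permutation, extended online as names arrive.

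For each entry $(B,X)$, store as its *witness* the least element $E$ of $\mathrm{Hit}(B)\cap\mathrm{Up}(X)$, if one exists. Register the entry in lists attached to the two memberships $E\in\mathrm{Hit}(B)$ and $E\in\mathrm{Up}(X)$. We issue a new query when the entry is renewed, and at the end of any step (T) that deletes one of these memberships.

Fix an entry and an interval between its renewals. The successive values of $\mathrm{Hit}(B)\cap\mathrm{Up}(X)$ do not depend on the random choices, because all answers are correct and splitters are chosen by a fixed rule. By (∗), any name that enters this intersection has a larger generation than some name that was in it just before.

Consequently, a surviving witness remains the least element, and the least generation present never decreases. While that generation has a given value, its members in the intersection form a shrinking set. When $j$ of its $k$ members leave, the witness is among them with probability $j/k$. These probabilities sum to $O(\log p)$. So the interval causes $O(\log p\log m)$ queries in expectation.

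There are thus $O(p^2\log p\log m)$ queries in expectation, and the order layer takes expected time $p^3\log m/2^{\Omega(\sqrt{\log p})}$. If $m\le p^4$, the factor $\log m$ is absorbed by the denominator. Otherwise $p^3\log m=O(m)$. ∎

## 6 Saving Space

**Theorem 6.1.** *The simulation preorder can be computed deterministically in $O(m\min\{p,\sqrt n\}+pq)$ time and $O(p^2\log p+n\log n)$ bits.*

*Proof.* Keep the order layer of Figure 2 and modify the state layer. Let $b$ be the least power of two with $b\ge|P|$, and let $k=\lceil b^2/n\rceil$. Call a block of $Q$ *large* if its weight exceeds $2m/k$, and *small* otherwise. Fewer than $k$ blocks are large.

Keep records only for large blocks, and access them through a table with $n$ rows and $O(k)$ reusable columns. A large piece has a large parent, so the analysis of Lemma 4.1 applies to large targets. When a name passes to a small piece, its records are discarded, and this is charged to their creation.

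For a small block $D$, store only the numbers $|B\cap\mathrm{pre}(D)|$. The column of a small piece is computed from the predecessor arrays in $O(m/k+p)$ time. The set $B\cap\mathrm{pre}(D)$ for a split by a small $D$ is found in the same way, and the split then proceeds as a slow one. After any split, the row of the light half is computed from its successor arrays, and the row of the other half by subtraction.

Whenever $b$ doubles, rebuild the state layer in $O(m+b^2)$ time. This loses the zero records, so part (C) of the proof of Lemma 4.1 may fail for the current round. However, one round incurs at most $m$ charges, so all rebuilds add only $O(m\log p+p^2)$.

While $b$ has a given value, $O(b)$ splits and pieces are processed. Apart from $O(p)$ each, their additional cost is $O(bm/k)=O(m\min\{b,n/b\})$. Summing over the powers of two $b\le2p$ gives $O(m\min\{p,\sqrt n\})$, which also dominates $m\log p$.

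The space is $O(kn+p^2)=O(n+p^2)$ words, and (1) gives the stated bound. ∎

**Theorem 6.2.** *The simulation preorder can be computed deterministically in $O(pm\log p)$ time and $O(p^2+n\log p)$ bits.*

*Proof.* We use the order layer of Section 5.2 with smaller data structures.

**(A) The state layer.** Store only the two block names of each state in packed arrays, the status matrix, and $O(p)$ words. The last item fits because $p\log n=O(p^2+n)$. Each split, and each changed row or column, is computed by a constant number of passes over the input. This costs $O(pm)$ in total.

To enumerate a block $E\in Q$, also store the gaps between its sorted states in Elias's gamma code. The code has $O(|E|\log(2n/|E|))$ bits and can be read in time proportional to its length. By concavity, pairwise disjoint blocks have total code length $O(n\log p)$. We rebuild the codes whenever $Q$ changes, at a total cost of $O(pn\log p)$.

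All sets of entries, including the priority queue, are stored as bit matrices with a binary tree of disjunctions on top. They take $O(p^2)$ bits and $O(\log p)$ time per operation.

**(B) Representatives.** Give each $B\in P$ a representative $r_B\in B$. Redefine $\mathrm{Above}(B,X)$ to mean that $r_B$ has a successor in a block strictly above $X$. Property (∗) still holds, with $\{r_B\}$ in place of $B$.

Every splitter is still a mixed entry with Above false. Conversely, let $(B,X)$ be such an entry, and find in $O(p)$ time some $D\in\max\mathrm{Hit}(B)$ with $X\le D$. Either $D=X$ or $r_B\notin\mathrm{pre}(D)$, so $(B,D)$ is a splitter. At the end of step (S), every maximal member of $\mathrm{Hit}(B)$ gives a full pair, and the two definitions of Above agree. Hence Lemma 5.4 still applies.

In a split, the half containing the representative keeps it, together with its row of Above. The other half chooses a representative $r$ and computes its row in time $O(p(1+|\mathrm{post}(r)|))$. The column of each piece is recomputed in $O(m)$ time. These operations total $O(pm)$.

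**(C) Handling entries.** Handle $(C,D)$ by traversing the transitions into $D$. Fix a simulation class $F$. By Lemma 5.4, the handled entries with $F\subseteq C$ have pairwise disjoint second components, so they cost $O(m+n\log p)$ together. Summing over $F$ gives $O(pm\log p)$.

**(D) Updating Above.** Let $X$ be a block that is not a piece in the current step (T). Delete its pairs $(X,E)\in\mathit{Removed}$ one at a time. Call a state *live* if its block differs from $X$ and is still in the row of $X$.

After deleting $(X,E)$, traverse the transitions into $E$. Consider, once each, the representatives $r\in\mathrm{pre}(E)$ whose Above bit for $X$ is true. Locate one successor $t\in E$ in the successor array of $r$ by binary search. Scan outwards from $t$, alternating left and right, until a live state is met. If there is none, set the bit to false.

Only $O(p)$ different sets $X$ ever occur as blocks of $Q$. Fix one of them. The deleted blocks $E$ are pairwise disjoint, so their traversals cost $O(m\log p)$.

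Now also fix a representative $r$ with $d$ successors. It performs at most $\min\{p,d\}$ scans for $X$, and the binary searches cost $O(\min\{p,d\}\log d)=O(d\log p)$. The starting position of any scan was live during all earlier scans. Therefore the scans that reach distance $\delta$ start at positions at least $\delta$ apart, and there are at most $1+d/\delta$ of them. It follows that the $j$-th longest scan has length $O(d/j)$, and all scans together cost $O(d\log p)$.

Summing over $r$ and $X$ gives $O(pm\log p)$. ∎

Combining the state layer of part (A), without the codes, with Figure 2 gives $O(pm)$ time and, by (1), $O((p^2+n)\log p)$ bits. For $p\le\sqrt n$, the optimal space bound is thus attained in $O(pm)$ time.

## 7 A Conditional Lower Bound

The NFA Acceptance hypothesis of Bringmann, Grønlund, Künnemann and Larsen [4] asserts that the textbook membership algorithm for nondeterministic automata is optimal up to subpolynomial factors, at every density and even against randomized algorithms. They show that it implies the following statement.

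Let $1\le\alpha\le2$ and $\varepsilon>0$. The input is a digraph with $N$ vertices, $\Theta(N^\alpha)$ edges and a 2-colouring of the vertices, together with vertices $s,t$ and colours $c_1,\dots,c_h$, where $h=\Theta(N)$. No algorithm decides in time $O(N^{\alpha+1-\varepsilon})$ whether there is a walk $s=v_0,\dots,v_h=t$ in which $v_j$ has colour $c_j$ for all $j\ge1$.

A direct reduction transfers this bound to simulation.

**Theorem 7.1.** *Assume the NFA Acceptance hypothesis, and let $1\le\alpha\le2$ and $\varepsilon>0$. No algorithm decides in time $O((pq)^{1-\varepsilon})$ whether one given state simulates another. This holds even for structures with $n=\Theta(p)$ and $m=\Theta(q)=\Theta(p^\alpha)$.*

*Proof.* View the coloured digraph as a Kripke structure. Add a path $u_0\to\dots\to u_h$, where $u_0$ has the colour of $s$ and $u_j$ has colour $c_j$ for $j\ge1$. Add a state $\#$ with a new label, and the transitions $t\to\#$ and $u_h\to\#$. Since the path does not branch, $s$ simulates $u_0$ exactly when the required walk exists.

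Finally, add a disjoint digraph with $N$ states and $\Theta(N^\alpha)$ transitions, giving each of its states a new label of its own. These states are pairwise incomparable, so all their transitions count towards $q$. Now $n,p=\Theta(N)$ and $m,q=\Theta(N^\alpha)$, and the claim follows. ∎

On these instances $m=O((pq)^{2/3})$. The theorem therefore also excludes the running time $m^{1+o(1)}+O((pq)^{1-\varepsilon})$. Since the input must be read, Theorem 4.3 is conditionally optimal up to subpolynomial factors. For $\alpha=2$, the saving in Theorem 5.5 has the same form as the best saving known for NFA Acceptance itself [4].

## 8 Conclusion

The simulation preorder can be computed in near-linear time plus the cost $O(pq)$ of running the classical algorithm on the reduced quotient. Under the NFA Acceptance hypothesis, this settles the time complexity in terms of $m$, $p$ and $q$ up to subpolynomial factors. On dense quotients, a further factor $2^{\Omega(\sqrt{\log p})}$ can be saved.

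We have not obtained the best time and the best space in a single algorithm. In particular, it remains open whether the factor $\log p$ in Theorem 6.2 can be removed for all $p$, and whether the time of Theorem 4.3 can be reached within the space of Theorem 6.1. The algorithms have not been implemented, and that of Section 5 is of theoretical interest only.
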